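\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Fock}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\ad}{ad}
\newcommand{\bfip}[1]{\langle #1\rangle_{\mathcal B}}
\newcommand{\ip}[1]{\langle #1\rangle_W}

\title{The Segal--Bargmann Transform for the Minimal Representation of $\mathfrak{osp}(m,2|2n)$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

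\begin{document}
\maketitle

\begin{abstract}
The minimal representation of $\mathfrak{osp}(m,2|2n)$ has a Schr\"odinger model and a Fock model. Barbier, Claerebout and De Bie proved that, for $m-2n\geq4$, an integral transform with an I-Bessel kernel is an isomorphism between these models and preserves their sesquilinear forms. We give a short proof which starts from the definitions and also covers $m-2n=3$. An integration by parts identifies the transform with the exponential of a single Bessel operator. Bijectivity, the intertwining property and the preservation of the forms are then read off from this formula.
\end{abstract}

\section{Introduction}

Up to a constant, the classical Segal--Bargmann transform \cite{Ba}
\[
f\longmapsto e^{-z^2/2}\int_{\R^m}e^{2x\cdot z}e^{-x^2}f(x)\,\mathrm dx
\]
sends $p(2x)e^{-x^2}$ to $e^{\Delta/2}p$ for every polynomial $p$. On such functions it is therefore a finite sum of differential operators. Its unitarity becomes Macdonald's identity between the Gaussian integral and the Fischer product \cite{Ma}.

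Hilgert, Kobayashi, M\"ollers and {\O}rsted \cite{HKMO} found a Segal--Bargmann transform for the minimal representations of Hermitian Lie groups of tube type. Barbier, Claerebout and De Bie \cite{BCD} carried it over to $\mathfrak{osp}(m,2|2n)$, using the Schr\"odinger model of Barbier and Frahm \cite{BF}. Their transform $\SB$ is a Berezin integral over the super light cone. Their main theorem \cite[Propositions 6.2 and 6.4, Theorems 6.3 and 6.6]{BCD} says that, for $m-2n\geq4$, this integral converges, is an isomorphism from the Schr\"odinger model $W$ onto the Fock model $F$, and preserves the sesquilinear forms.

We prove this theorem for $m-2n\geq3$ by evaluating the integral. If $\B_0$ is the Bessel operator attached to the Jordan unit, then
\begin{equation}\label{key}
\SB\big(p(4x)e^{-2x_0}\big)=e^{\B_0}p
\end{equation}
in the Fock space, for every superpolynomial $p$. Each assertion of the theorem follows from \eqref{key} in a few lines.

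The proof in \cite{BCD} obtains convergence from expansions in Bessel functions, checks the intertwining property in seven cases, and proves the symmetry of the Fock form by two nested inductions. It also relies on the irreducibility of spherical harmonics and on several results of \cite{BF}: the structure and simplicity of $W$, the symmetry of all Bessel operators, and the invariance of the form on $W$. We need none of this. We take from the literature only what is required to state the theorem, namely that the operators \eqref{pi} and \eqref{rho} define representations modulo $R^2$. The simplicity of $W$ and the invariance of its form come out as corollaries.

Several of the ideas have earlier sources. Closest to this paper is the work of Barbier and Claerebout \cite{BC1,BC2}, who define a transform algebraically by means of an operator implementing the Cayley transform. Our conjugation argument for the intertwining property is a version of their idea. What we add is a direct evaluation of the \emph{integral} transform, which also yields the equality of the forms. For symmetric cones, M\"ollers \cite{Mo} studied the semigroup $e^{t\B_0}$ and deduced the analogue of our equation~\eqref{vacuum} from the intertwining property. We argue in the opposite direction. Exponential formulas like \eqref{key} and identities of Macdonald type are familiar in Dunkl theory \cite{BaFo,Du,RV}. Finally, Lemma~\ref{flat}(2) is a super version of the model $L^2(\R^{m-1},|x|^{-1}\mathrm dx)$ used by Kobayashi and Mano \cite{KM}.

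\subsection{Structure of the paper}

Section~\ref{S2} sets up the operators and derives two conjugation formulas. Section~\ref{S3} describes $W$ and contains the analysis, ending with the integration by parts (Proposition~\ref{parts}). In Section~\ref{S4} the symmetry of the Bessel--Fischer product is deduced from that of its reproducing kernel. Section~\ref{S5} treats the Fock model. In Section~\ref{S6} we prove \eqref{key} (Proposition~\ref{closed}) and the main theorem (Theorem~\ref{main}), and we recover the inversion formula and the images of the Hermite functions. The branching rules of \cite{BCD} are neither used nor reproved.

\section{Preliminaries and notations}\label{S2}

Throughout the paper
\[
M:=m-2n\geq3,\qquad \nu:=\tfrac M2-1>0,\qquad (\nu)_k:=\nu(\nu+1)\cdots(\nu+k-1).
\]
Functions are complex valued, $\imath$ is the imaginary unit, $|v|$ is the parity of a homogeneous element $v$, and brackets are supercommutators. The letter $C$ denotes a positive constant which may change from line to line.

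\subsection{Superpolynomials}

Let $\Pol$ be the algebra of polynomials in even variables $x_0,\dots,x_{m-1}$ and odd variables $x_m,\dots,x_{m+2n-1}$, and put $|i|:=|x_i|$. We write $\bar p$ for $p$ with its coefficients conjugated. Let
\[
(\beta_{ij}):=(-1)\oplus I_{m-1}\oplus\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},
\]
with inverse $(\beta^{ij})$, and let $\partial_i$ be the superderivation with $\partial_ix_j=\beta_{ij}$. Set
\begin{gather*}
R^2:=\sum_{i,j}\beta^{ij}x_ix_j,\qquad \E:=\sum_{i,j}\beta^{ij}x_i\partial_j,\qquad \Delta:=\sum_{i,j}\beta^{ij}\partial_i\partial_j,\\
L_{ij}:=x_i\partial_j-(-1)^{|i||j|}x_j\partial_i .
\end{gather*}
A superfunction $a$ is \emph{homogeneous of degree $d$} if $\E a=da$.

On the Fock side the variables are called $z_i$, and they supercommute with the $x_i$. Where necessary, a label $x$ or $z$ shows which variables are meant. The sign $\equiv$ denotes congruence modulo $R^2$, or modulo $R_x^2$ and $R_z^2$ if both sets of variables occur.

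\subsection{The TKK algebra and the Bessel operators}

Let $J$ be the spin factor Jordan superalgebra with basis $(e_i)$, unit $e_0$ and products $e_ke_l=\beta_{kl}e_0$ for $k,l\geq1$. Write $L_a$ for multiplication by $a\in J$. The TKK algebra of $J$ is
\[
\g=J^-\oplus\mathfrak{istr}(J)\oplus J^+\cong\mathfrak{osp}(m,2|2n).
\]
Here $J^\pm$ are abelian copies of $J$ with bases $(e_i^\pm)$, the middle summand is spanned by the $L_{e_i}$ and $[L_{e_k},L_{e_l}]$, and
\begin{equation}\label{tkk}
[e_i^+,e_j^-]=2L_{e_ie_j}+2[L_{e_i},L_{e_j}],\qquad [L_{e_i},e_0^\pm]=\pm e_i^\pm .
\end{equation}
In particular, the elements $e_i^\pm$ generate $\g$.

Put $\varepsilon_0:=-1$ and $\varepsilon_k:=1$ for $k\geq1$, and define
\[
\B_i:=\varepsilon_i\big((2\nu+2\E)\partial_i-x_i\Delta\big),\qquad D_0:=2\nu+2\E,\qquad D_k:=2L_{0k}\quad(k\geq1).
\]
The $\B_i$ are the modified Bessel operators $\widetilde{\B}(x_i)$ of \cite{BCD}. The formulas
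\begin{equation}\label{pi}
\pi(e_i^-)=-2\imath x_i,\quad \pi(e_i^+)=-\tfrac{\imath}{2}\B_i,\quad \pi(L_{e_i})=-\tfrac12D_i,\quad \pi([L_{e_k},L_{e_l}])=L_{kl},
\end{equation}
with $k,l\geq1$, define a representation of $\g$ by differential operators which preserve the ideal $\langle R^2\rangle$; see \cite{BCo,BF} and, for these conventions, \cite[Section~3.3]{BCD}. Thus the $\B_i$ supercommute, so $p(\B)$ is defined for $p\in\Pol$, and \eqref{tkk} gives
\begin{equation}\label{comm}
[\B_i,x_0]=[\B_0,x_i]=D_i,\qquad [D_i,x_0]=2x_i,\qquad [\B_0,D_i]=2\B_i .
\end{equation}
Each $\B_i$ lowers the degree by one. Hence $e^{t\B_0}$ is a well-defined invertible operator on $\Pol$ and on $\Pol/\langle R^2\rangle$.

\begin{Lemma}[conjugation formulas]\label{conj}
For $t\in\C$ we have the operator identities
\begin{align}
e^{-tx_0}\B_i\,e^{tx_0}&=\B_i+tD_i+t^2x_i,\label{conj1}\\
e^{t\B_0}x_i\,e^{-t\B_0}&=x_i+tD_i+t^2\B_i\qquad\text{on }\Pol.\label{conj2}
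\end{align}
Moreover, every $p\in\Pol$ satisfies
\begin{equation}\label{rodrigues}
e^{-x_0}\,p(\B)(e^{x_0})=e^{\B_0}p .
\end{equation}
\end{Lemma}

\begin{proof}
Use $e^AYe^{-A}=\sum_k\ad(A)^kY/k!$. By \eqref{comm}, both series stop after the three terms shown. For $t=1$ the right-hand sides agree, so $e^{-x_0}p(\B)e^{x_0}=e^{\B_0}p(x)e^{-\B_0}$ as operators on $\Pol$. Applying this to the constant $1$ gives \eqref{rodrigues}.
\end{proof}

\section{The Schr\"odinger model of $\mathfrak{osp}(m,2|2n)$}\label{S3}

Write $(x_1,\dots,x_{m-1})=s\omega$ with $s>0$ and $\omega\in\mathbb S^{m-2}$, and set
\[
\theta^2:=\sum_{i,j\geq m}\beta^{ij}x_ix_j,\qquad r:=\sqrt{s^2+\theta^2},\qquad
\mathcal O:=\mathcal C^\infty\big(\R^{m-1}\setminus\{0\}\big)\otimes\Lambda\big(\R^{2n}\big).
\]
A smooth function of an even superfunction is defined by its finite Taylor expansion in the nilpotent part. We work modulo $R^2$ on the neighbourhood $\{x_0>0,\ s>0\}$ of the forward light cone. There $R^2=(r-x_0)(r+x_0)$ and the second factor is invertible. By Taylor's formula, a smooth superfunction $f$ is therefore congruent to $f|_{x_0=r}\in\mathcal O$, which does not depend on $x_0$.

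\subsection{The module $W$}

The \emph{Schr\"odinger model} is $W:=U(\g)e^{-2x_0}\bmod\langle R^2\rangle$, with $\g$ acting by $\pi$.

\begin{Remark}
In \cite{BCD} the generator is written as $e^{-2|X|}$, where $|X|=\sqrt{(x_0^2+r^2)/2}\equiv x_0$, and the integral is taken over $x_0>0$. The elements of $W$ must be regarded as functions on this sheet of the cone. Indeed, by \eqref{conj1} the function $(\B_0-4x_0+4\nu)e^{-2|X|}$ vanishes on the forward sheet but not on the backward one, so on both sheets together the transform would have a kernel.
\end{Remark}

\begin{Lemma}[description of $W$]\label{W}
The formula $Tp:=p(4x)e^{-2x_0}$, for polynomials $p(z)$, defines a surjection $T\colon\Pol/\langle R^2\rangle\to W$. It satisfies
\begin{equation}\label{Trel}
4x_i\,T=T\,z_i,\qquad \B_i\,T=T\,e^{-2\B_0}z_i\,e^{2\B_0}.
\end{equation}
\end{Lemma}

\begin{proof}
Clearly $T$ respects the ideals, and the first relation holds. By \eqref{conj1}, moving $\B_i$ past $e^{-2x_0}$ turns it into $\B_i-2D_i+4x_i$. In the variable $z=4x$ this operator is $4\B_i-2D_i+z_i$, which is \eqref{conj2} with $t=-2$. This proves \eqref{Trel}.

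The image of $T$ is thus stable under the generators $e_i^\pm$ and contains $e^{-2x_0}$, so it contains $W$. It is contained in $W$ because $W$ is stable under multiplication by the $x_i$.
\end{proof}

\subsection{The integral and sesquilinear form}

Let
\[
\phi^\sharp:=\sum_{j=0}^n\frac{\theta^{2j}}{j!}\left(\frac1{4x_0}\frac{\partial}{\partial x_0}-\frac1{4s}\frac{\partial}{\partial s}\right)^j .
\]
By Taylor's formula in the variables $x_0^2$ and $s^2$, this is the substitution $x_0^2\mapsto x_0^2+\theta^2/2$, $s^2\mapsto s^2-\theta^2/2$. So $\phi^\sharp$ is multiplicative, and $\phi^\sharp(R^2)=s^2-x_0^2$. The following integral, taken from \cite[Section~3.4]{BCD}, therefore depends only on the class of $f$ modulo $R^2$.

\begin{Definition}
For $f\in\Pol e^{-4x_0}$ put
\begin{equation}\label{int}
\mathcal I(f):=\int_0^\infty\!\!\int_{\mathbb S^{m-2}}\int_B s^{m-3}\Big(1-\frac{\theta^2}{2s^2}\Big)^{\frac{m-3}2}\Big(1+\frac{\theta^2}{2s^2}\Big)^{-\frac12}\phi^\sharp(f)\big|_{x_0=s}\,\mathrm d\omega\,\mathrm ds,
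\end{equation}
where the Berezin integral $\int_B$ extracts the coefficient of $x_m\cdots x_{m+2n-1}$. The same formula is used for other $f$ when it converges. With $\gamma:=\mathcal I(e^{-4x_0})$, set $\int_W:=\gamma^{-1}\mathcal I$, and put $\ip{f,g}:=\int_Wf\bar g$ for $f,g\in W$.
\end{Definition}

All our estimates come from counting degrees. Expand $g\in\mathcal O$ as $\sum_Ag_A\theta^A$, where $\theta^A$ runs over the monomials in the odd variables, and put
\[
\|g\|_s:=\max_{\omega}\sum_A|g_A(s\omega)|\,s^{\deg\theta^A}.
\]
This seminorm is submultiplicative, and $\|a\|_s=s^d\|a\|_1$ if $a$ is homogeneous of degree $d$. Let $\mathcal S_d$ be the span of the functions $ae^{-4s}$ with $a\in\mathcal O$ homogeneous of degree at least $d$. Then
\begin{equation}\label{est}
\Big|\int_Bg\Big|\leq s^{-2n}\|g\|_s\leq Cs^{d-2n}e^{-s}\qquad\text{for }g\in\mathcal S_d,
\end{equation}
with $C$ depending on $g$. The derivative $\partial/\partial s$ maps $\mathcal S_d$ into $\mathcal S_{d-1}$. For a constant $c$ we have $e^{-4\sqrt{s^2+c\theta^2}}\in\mathcal S_0$, because $\sqrt{s^2+c\theta^2}-s$ is nilpotent and homogeneous of degree one.

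\begin{Lemma}[flat form of the integral]\label{flat}
Let $f=pe^{-4x_0}$ with $p\in\Pol$.
\begin{itemize}
\item[$(1)$] The integral over $(s,\omega)$ in \eqref{int} converges absolutely. If $p$ is a monomial of degree $k$, the integral of the absolute value is at most $C^{k+1}k!$, with $C$ depending only on $m$ and $n$.
\item[$(2)$] We have $\displaystyle\mathcal I(f)=\int_{\R^{m-1}}\int_B r^{-1}f|_{x_0=r}\,\mathrm dx_1\cdots\mathrm dx_{m-1}$.
\item[$(3)$] The constant $\gamma$ is non-zero.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) For $p=1$ the superfunction under $\int_B$ lies in $\mathcal S_{m-3}$. Each factor $x_i$ of $p$ multiplies it by $\phi^\sharp(x_i)|_{x_0=s}$, which is homogeneous of degree one and so has seminorm at most $Cs$. By \eqref{est} and submultiplicativity, the Berezin integral is bounded by $C^{k+1}s^{k+M-3}e^{-s}$. Now integrate and use $(k+M-3)!\leq 2^{k+M-3}(M-3)!\,k!$.

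(2) The superfunction under $\int_B$ equals $s\,\phi^\sharp(s^{m-3}x_0^{-1}f)|_{x_0=s}$. We may replace $x_0^{-1}f$ by the congruent function $g:=r^{-1}f|_{x_0=r}\in\mathcal S_{-1}$. On $\mathcal O$ we have $\phi^\sharp=e^N$ with $N:=-\frac{\theta^2}{4s}\frac{\partial}{\partial s}$, so the superfunction becomes
\[
s\,e^N(s^{m-3}g)=s^{m-2}g-\frac{\partial h}{\partial s},\qquad h:=\frac{\theta^2}{4}\sum_{j=1}^n\frac{N^{j-1}}{j!}(s^{m-3}g).
\]
Since $N$ preserves each $\mathcal S_d$, we have $h\in\mathcal S_{m-2}$. By \eqref{est}, $\int_Bh=O(s^{M-2}e^{-s})$ tends to zero at both ends of $(0,\infty)$. Only $s^{m-2}g$ contributes, and it gives the stated integral in polar coordinates.

(3) For $p=1$ we have $g=u(s^2+\theta^2)$ with $u(t)=t^{-1/2}e^{-4\sqrt t}$. Since $(\theta^2)^n\neq0$, the function $\int_Bg$ is a non-zero constant times $u^{(n)}(s^2)$. By induction on $n$, $(-1)^nu^{(n)}$ is a positive linear combination of functions $t^{-j/2}e^{-4\sqrt t}$ with $j\geq1$. So the integrand in (2) has constant sign and does not vanish.
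\end{proof}

\begin{Proposition}[integration by parts]\label{parts}
For all $p\in\Pol$,
\[
\int_W(\B_0p)\,e^{-4x_0}=4\int_W(\E p)\,e^{-4x_0}.
\]
\end{Proposition}

\begin{proof}
Both sides vanish for constants, so let $p$ be homogeneous of degree at least one. Put $a:=p|_{x_0=r}$. The operators $\B_0$ and $\E$ preserve $\langle R^2\rangle$, and $\partial_0a=0$. Hence $\B_0p\equiv r\Delta a$ and $\E p\equiv\E a$. Using $\partial_ir=x_i/r$ for $i\geq1$, we get
\[
r^{-1}\big((\B_0p-4\E p)e^{-4x_0}\big)\big|_{x_0=r}=e^{-4r}\Big(\Delta a-\frac4r\,\E a\Big)=\sum_{i,j\geq1}\beta^{ij}\partial_i\big(e^{-4r}\partial_ja\big).
\]
Integrate this as in Lemma~\ref{flat}(2). The Berezin integral kills the terms with $|i|=1$. To the other terms apply the divergence theorem on $\delta\leq s\leq1/\delta$. As $e^{-4r}\partial_ja\in\mathcal S_0$, the flux through the sphere of radius $s$ is $O(s^{m-2}s^{-2n}e^{-s})=O(s^{M-2}e^{-s})$. Both boundary terms vanish as $\delta\to0$.
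\end{proof}

\section{The Fock space}\label{S4}

\begin{Definition}
The \emph{Fock space} is $\Fock:=\Pol/\langle R^2\rangle$, in the variables $z$. The \emph{Bessel--Fischer product} of $p,q\in\Pol$ is $\bfip{p,q}:=p(\B)\bar q(z)|_{z=0}$.
\end{Definition}

Polynomials of different degrees are orthogonal, so the product also makes sense when $q$ is a formal power series.

\subsection{The reproducing kernel}

Set
\[
(x|z):=2x_0z_0+2\sum_{i,j\geq1}x_i\beta^{ij}z_j,\qquad K(x,z):=\sum_{k=0}^\infty\frac{(x|z)^k}{4^kk!\,(\nu)_k}.
\]
Both are even, have real coefficients and are unchanged when $x$ and $z$ are exchanged. Congruences between power series are meant degree by degree. The next computation is the one behind \cite[Lemma~4.10]{BCD}.

\begin{Lemma}[eigenfunction property]\label{eigen}
For $k\geq1$ and $p\in\Pol$ we have
\begin{gather}
\B_i^x(x|z)^k\equiv4k(\nu+k-1)\,z_i\,(x|z)^{k-1},\label{eig1}\\
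p(\B^x)K\equiv p(z)K,\qquad p(\B^z)K\equiv p(x)K.\label{eig2}
\end{gather}
\end{Lemma}

\begin{proof}
Equation \eqref{eig1} follows from
\[
\partial_i^x(x|z)^k=2k\varepsilon_iz_i(x|z)^{k-1},\qquad \Delta_x(x|z)^k=4k(k-1)R_z^2(x|z)^{k-2}.
\]
Summing over $k$ gives $\B_i^xK\equiv z_iK$. If the first congruence in \eqref{eig2} holds for $p$, then it holds for $z_ip$, since
\[
\B_i^x\,p(z)K=(-1)^{|i||p|}p(z)\B_i^xK\equiv z_ip(z)K.
\]
The second congruence follows by exchanging $x$ and $z$.
\end{proof}

\subsection{Superhermitianity and non-degeneracy}

\begin{Proposition}\label{form}
The Bessel--Fischer product descends to a non-degenerate form on $\Fock$. It satisfies $\bfip{p,q}=(-1)^{|p||q|}\overline{\bfip{q,p}}$ and
\begin{equation}\label{adj}
\bfip{z_ip,q}=(-1)^{|i||p|}\bfip{p,\B_iq},\qquad \bfip{\B_ip,q}=(-1)^{|i||p|}\bfip{p,z_iq}.
\end{equation}
\end{Proposition}

\begin{proof}
The product depends only on the class of $q$, because the $\B_i$ preserve $\langle R^2\rangle$. By \eqref{eig2} we have $\bar q(z)\equiv\bar q(\B^x)K|_{x=0}$, and so
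\[
\bfip{p,q}=p(\B^z)\,\bar q(\B^x)K\big|_{x=z=0}.
\]
Now exchange $x$ and $z$, which fixes $K$, and interchange the two supercommuting operators. The result is $(-1)^{|p||q|}\bar q(\B^z)p(\B^x)K|_{x=z=0}=(-1)^{|p||q|}\overline{\bfip{q,p}}$. In particular, the product also depends only on the class of $p$.

If $\bfip{p,q}=0$ for all $q$, then $p(x)\equiv p(\B^z)K|_{z=0}=0$, which is non-degeneracy. The first identity in \eqref{adj} holds by definition, and the second follows from it by the symmetry just proved.
\end{proof}

\section{The Fock model of $\mathfrak{osp}(m,2|2n)$}\label{S5}

The Fock representation $\rho$ on $\Fock$ is $\pi$, written in the variables $z$, composed with the Cayley automorphism $\exp(\frac{\imath}{2}\ad e_0^-)\exp(\imath\ad e_0^+)$ of $\g_\C$. Explicitly \cite[Section~5.1]{BCD},
\begin{equation}\label{rho}
\rho(e_i^\mp)=-\tfrac{\imath}{2}(z_i\pm D_i+\B_i),\qquad \rho(L_{e_i})=\tfrac12(z_i-\B_i),\qquad \rho([L_{e_k},L_{e_l}])=L_{kl}.
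\end{equation}
The \emph{Fock model} is the submodule $F:=U(\g)1$. By \eqref{conj2}, the generators act by conjugates of multiplication operators:
\begin{equation}\label{rho2}
\rho(e_i^-)=-\tfrac{\imath}{2}\,e^{\B_0}z_i\,e^{-\B_0},\qquad \rho(e_i^+)=-\tfrac{\imath}{2}\,e^{-\B_0}z_i\,e^{\B_0}.
\end{equation}

\begin{Proposition}[irreducibility and invariance]\label{irr}
The $\g$-module $\Fock$ is simple, so $F=\Fock$. Moreover, $\bfip{\rho(X)p,q}=-(-1)^{|X||p|}\bfip{p,\rho(X)q}$ for all $X\in\g$.
\end{Proposition}

\begin{proof}
By \eqref{rho}, a submodule is stable under $z_i+\B_i$ and $z_i-\B_i$, hence under all $z_i$ and $\B_i$. Suppose it contains $q\neq0$, with top homogeneous component $q_k$. By non-degeneracy there is a monomial $p$ of degree $k$ such that $p(\B)q=p(\B)q_k$ is a non-zero constant. The submodule thus contains $1$, and hence all of $\Fock$.

By \eqref{adj}, the operators $z_i$ and $\B_i$ are superadjoint to each other. So the superadjoint of $D_i=[\B_i,z_0]$ is $[\B_0,z_i]=D_i$. This gives the invariance for the generators $X=e_i^\pm$, and the property is preserved by brackets.
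\end{proof}

\section{The Segal--Bargmann transform}\label{S6}

\subsection{Definition and properties}

The series $K(4x,z)=\sum_k(x|z)^k/(k!\,(\nu)_k)$ is the I-Bessel kernel denoted by $\mathbb I_0(x|z)$ in \cite{BCD}.

\begin{Definition}[{\cite[Definition 6.1]{BCD}}]
The \emph{Segal--Bargmann transform} of $f\in W$ is
\[
\SB f(z):=e^{-z_0}\int_WK(4x,z)\,e^{-2x_0}f(x),
\]
taken modulo $R_z^2$.
\end{Definition}

It makes no difference whether an entire superfunction is reduced modulo $R^2_z$ among entire superfunctions or among formal power series. In both cases the remainder is found by substituting $\sum_{i,j\geq1}\beta^{ij}z_iz_j$ for $z_0^2$.

\begin{Proposition}[closed formula]\label{closed}
Let $p\in\Pol$. The integral defining $\SB(Tp)$ converges absolutely and locally uniformly in $z$ to an entire superfunction, and
\[
\SB(Tp)\equiv e^{-z_0}\,p(\B)(e^{z_0})=e^{\B_0}p .
\]
\end{Proposition}

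\begin{proof}
We may take $p$ to be a monomial, say of degree $d$. The power $(x|z)^k$ is a sum of at most $(m+2n)^k$ terms $\pm2^ku(x)v(z)$, where $u$ and $v$ are monomials of degree $k$. Let the even $z_i$ range over a bounded set, and consider the coefficient of any monomial in the odd $z_i$. By Lemma~\ref{flat}(1), the $k$th term of the kernel contributes at most
\[
\frac{C^{k+1}(k+d)!}{k!\,(\nu)_k}
\]
to the integral of the absolute value. These bounds are summable by the ratio test. This proves the convergence and allows us to integrate term by term.

Put $\mu_k(z):=\int_W(x|z)^ke^{-4x_0}$, so that $\mu_0=1$. Apply Proposition~\ref{parts} to $(x|z)^k$ and use \eqref{eig1}. This gives
\[
4k\,\mu_k\equiv4k(\nu+k-1)\,z_0\,\mu_{k-1}\qquad(k\geq1).
\]
Hence $\mu_k\equiv(\nu)_kz_0^k$, and therefore
\begin{equation}\label{vacuum}
\int_WK(4x,z)\,e^{-4x_0}=\sum_{k=0}^\infty\frac{\mu_k}{k!\,(\nu)_k}\equiv e^{z_0}.
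\end{equation}
Now apply $p(\B^z)$ to both sides, degree by degree in $z$. By \eqref{eig2} we obtain
\[
\int_WK(4x,z)\,p(4x)\,e^{-4x_0}\equiv p(\B)(e^{z_0}).
\]
The left-hand side is $e^{z_0}\SB(Tp)$, and \eqref{rodrigues} finishes the proof.
\end{proof}

\begin{Theorem}[main theorem]\label{main}
For $M\geq3$ the Segal--Bargmann transform is a well-defined bijection from $W$ onto $F$. It has the intertwining property
\[
\SB\circ\,\pi(X)=\rho(X)\circ\SB\qquad\text{for all }X\in\g,
\]
and the unitary property
\[
\bfip{\SB f,\SB g}=\ip{f,g}\qquad\text{for all }f,g\in W.
\]
\end{Theorem}

\begin{proof}
\emph{Bijectivity.} The map $T\colon\Fock\to W$ is onto by Lemma~\ref{W}. By Proposition~\ref{closed}, $\SB$ is therefore defined on all of $W$, and $\SB\circ\,T=e^{\B_0}$. This operator is invertible on $\Fock=F$. So $T$ is bijective, and so is $\SB=e^{\B_0}T^{-1}$.

\emph{Intertwining property.} By \eqref{Trel},
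\[
\SB\circ\,4x_i\circ\SB^{-1}=e^{\B_0}z_i\,e^{-\B_0},\qquad \SB\circ\,\B_i\circ\SB^{-1}=e^{-\B_0}z_i\,e^{\B_0}.
\]
Multiply by $-\imath/2$ and compare with \eqref{pi} and \eqref{rho2}. This proves the claim for the elements $e_i^\pm$, which generate $\g$.

\emph{Unitary property.} Write $f=Tp$ and $g=Tq$. By \eqref{adj} and \eqref{rodrigues},
\[
\bfip{\SB f,\SB g}=\bfip{e^{\B_0}p,\,e^{\B_0}q}=\bfip{p,\,e^{z_0}e^{\B_0}q}=\bfip{p,\,q(\B)(e^{z_0})}=(p\bar q)(\B)(e^{z_0})\big|_{z=0}.
\]
By Proposition~\ref{closed}, the last expression equals
\[
\SB\big(T(p\bar q)\big)(0)=\int_Wp(4x)\,\bar q(4x)\,e^{-4x_0}=\ip{f,g}.\qedhere
\]
\end{proof}

Transporting Propositions~\ref{form} and~\ref{irr} along $\SB$ gives the following facts, which \cite{BCD} takes from \cite{BF} for $M\geq4$.

\begin{Corollary}
For $M\geq3$ the $\g$-module $W$ is simple. The form $\ip{\cdot\,,\cdot}$ is non-degenerate and superhermitian, and $\pi$ is skew-supersymmetric with respect to it.
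\end{Corollary}

\subsection{The inverse Segal--Bargmann transform}

The second expression below is the inversion formula of \cite[Section~6.2]{BCD}.

\begin{Corollary}
For $p\in F$ we have
\[
\SB^{-1}p=e^{-2x_0}\big(e^{-\B_0}p\big)(4x)=e^{-2x_0}K(4x,\B^z)\,e^{-\B_0}p(z)\big|_{z=0}.
\]
\end{Corollary}

\begin{proof}
The first equality is $\SB^{-1}=Te^{-\B_0}$. The kernel $K$ is a sum of terms $u(x)v(z)$ with $|u|=|v|$, and Proposition~\ref{form} gives $v(\B)q|_{z=0}=(-1)^{|v||q|}q(\B)v|_{z=0}$. Hence
\[
K(4x,\B^z)q\big|_{z=0}=q(\B^z)K(4x,z)\big|_{z=0}\equiv q(4x)
\]
by \eqref{eig2}. Take $q=e^{-\B_0}p$.
\end{proof}

\subsection{The generalized Hermite functions}

For a multi-index $\alpha$ let $h_\alpha:=e^{2x_0}(\frac12\B)^\alpha(e^{-4x_0})$, as in \cite[Section~6.3]{BCD}.

\begin{Corollary}
The transform sends $h_\alpha$ to $(2z)^\alpha$.
\end{Corollary}

\begin{proof}
By \eqref{conj1} and \eqref{pi},
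\[
e^{2x_0}\B_i\,e^{-2x_0}=\B_i-2D_i+4x_i=2\imath\,\pi(e_i^++e_i^-)+4\pi(L_{e_i}).
\]
By Theorem~\ref{main} and \eqref{rho}, the transform carries this operator to multiplication by $4z_i$. Since $\SB(e^{-2x_0})=1$, the claim follows.
\end{proof}

\end{document}
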